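\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}

\begin{document}

\title{\bfseries An elementary proof of the central limit theorems for the nearest neighbour embracing graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sambale, Th\"ale and Trauthwein proved Berry--Esseen bounds for the length-power functionals and the outdegree counts of the nearest neighbour embracing graph of a Poisson process in Euclidean or hyperbolic space. We give a short proof of their results which needs neither Malliavin calculus nor a radius of stabilization. Sorting the edges by length writes each functional as a sum of non-negative terms with deterministic ranges of dependence. The normal approximation then follows directly from Stein's equation, and the lower variance bound from the Cauchy--Schwarz inequality.
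\end{abstract}

\section{Introduction}

Let $\XX^d$ be the Euclidean space $\RR^d$ or the hyperbolic space $\HH^d$ of curvature $-1$, and let $\eta$ be a Poisson process on $\XX^d$ whose intensity measure is the Riemannian volume $\vol$. Every $x\in\eta$ sends edges to the other points of $\eta$ in order of increasing distance, and stops as soon as it lies in the convex hull of the points reached so far. These edges form the \emph{nearest neighbour embracing graph} of Chiu and Molchanov \cite{CM}. We write $N(x,\eta)$ for the set of points to which $x$ sends an edge, and $\tilde N(x,\eta)$ for the set of points joined to $x$ in either direction.

Let $d(\,\cdot\,,\,\cdot\,)$ be the metric, $B(x,r)$ the closed ball with centre $x$ and radius $r$, and $B_t$ the closed ball of radius $t$ about a fixed origin. For $\alpha\ge0$ and $k\ge d+1$ we consider the length-power functional and the outdegree count
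\[
F_t^{(\alpha)}:=\frac12\sum_{x\in\eta\cap B_t}\sum_{y\in\tilde N(x,\eta)}d(x,y)^\alpha,
\qquad
G_t^{(k)}:=\sum_{x\in\eta\cap B_t}\one\{|N(x,\eta)|=k\}.
\]
Their laws are compared with that of a standard Gaussian random variable $Z$ through
\[
\dist_\diamondsuit(X,Z):=\sup_h|\EE h(X)-\EE h(Z)|.
\]
Here $h$ ranges over the $1$-Lipschitz functions for the Wasserstein distance ($\diamondsuit=W$), and over the indicators of half-lines $(-\infty,z]$ for the Kolmogorov distance ($\diamondsuit=K$). The main theorem of Sambale, Th\"ale and Trauthwein \cite{STT} is the following.

\begin{theorem}\label{thm:F}
Let $\alpha\ge0$. There is a constant $C$, depending only on $\XX^d$ and $\alpha$, such that for $t\ge2$ and $\diamondsuit\in\{K,W\}$,
\[
\dist_\diamondsuit\bigg(\frac{F_t^{(\alpha)}-\EE F_t^{(\alpha)}}{\sqrt{\Var F_t^{(\alpha)}}},Z\bigg)\le\frac{C}{\sqrt{\vol(B_t)}}.
\]
\end{theorem}

The same argument will prove their second theorem. The lower bound for $\diamondsuit=W$ included below was stated in \cite{STT} only as an expectation.

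\begin{theorem}\label{thm:G}
Let $k\ge d+1$. There are constants $c,C>0$, depending only on $\XX^d$ and $k$, such that for $t\ge2$ and $\diamondsuit\in\{K,W\}$,
\[
\frac{c}{\sqrt{\vol(B_t)}}\le\dist_\diamondsuit\bigg(\frac{G_t^{(k)}-\EE G_t^{(k)}}{\sqrt{\Var G_t^{(k)}}},Z\bigg)\le\frac{C}{\sqrt{\vol(B_t)}}.
\]
\end{theorem}

The proofs in \cite{STT} rest on the second-order Poincar\'e inequalities of \cite{LPS,T} and on the variance inequality of \cite{ST}. To apply these, one constructs a radius of stabilization, controls it under the insertion of points, and estimates first- and second-order difference operators. For each functional one also designs a configuration that controls the effect of a new point on all other vertices. More recently, Trauthwein and Yukich \cite{TY} obtained general bounds for localizing scores, including scores in hyperbolic space. These again come from the Malliavin--Stein method, and they require a lower variance bound as an input.

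Our proof uses none of these results. The only non-elementary input is the standard set of bounds on the solution of Stein's equation. There are two observations behind it. First, whether an edge of length at most $n$ is present can be decided within distance $2n$ of either endpoint. So the functionals split \emph{exactly} into terms of finite range, and one empty-ball estimate shows that the terms of long range are small. Second, all terms are non-negative, and a single term can be made as large as we like by prescribing $\eta$ in a unit ball. The other terms can then lose no more than their expectations, so we never have to examine how the surrounding graph reacts. This gives the lower variance bound.

Several ingredients are taken from earlier work. The monotonicity argument in Proposition~\ref{prop:stein} is due to Shao and Zhang \cite{SZ}. We use it in the form given by Zhang \cite[Section 4]{Z}, with an antisymmetric function as in Chatterjee \cite{Ch}; for the Kolmogorov distance, \eqref{eq:ST} below is essentially an instance of \cite[Theorem 4.1]{Z}. The variance computation following it is the usual one for locally dependent sums, see \cite{BKR,CS,CSZ}. Sums with several ranges of dependence were treated by Fischer \cite{F}. Dependency graphs were applied to geometric functionals in \cite{AB,PY}, where truncation at a single range costs logarithmic factors. Obtaining variance from prescribed configurations in disjoint cells is also a classical idea, see \cite{AB}.

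Section~\ref{sec:prelim} contains the normal approximation bound and two geometric lemmas. The functionals are decomposed in Section~\ref{sec:decomp}, and both theorems are deduced in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sums of local Poisson functionals}

Let $(K_a)$ be a countable family of Borel subsets of $\XX^d$, and let $Y_a$ be a real measurable function of $\eta\cap K_a$. Write $a\sim b$ if $K_a\cap K_b\ne\varnothing$, and put
\[
\lambda_a:=\|Y_a\|_4=(\EE Y_a^4)^{1/4},\qquad m_a:=\sum_{b:\,b\sim a}\lambda_b .
\]

\begin{proposition}\label{prop:stein}
Suppose that $\sum_a\lambda_a<\infty$ and that $H:=\sum_aY_a$ has variance $\sigma^2>0$. Then
\[
\dist_\diamondsuit\Big(\frac{H-\EE H}{\sigma},Z\Big)\le\frac{20}{\sigma^2}\Big(\sum_a\lambda_am_a^3\Big)^{1/2},\qquad\diamondsuit\in\{K,W\}.
\]
\end{proposition}

\begin{proof}
By scaling, assume $\sigma=1$, and put $X:=H-\EE H$. Let $\eta'$ be an independent copy of $\eta$. A superscript $a$ means that a functional is evaluated at $(\eta\setminus K_a)\cup(\eta'\cap K_a)$. Define
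\[
D_a:=Y_a-Y_a^a,\qquad \Delta_a:=X-X^a=\sum_{b:\,b\sim a}(Y_b-Y_b^a),\qquad
S:=\frac12\sum_aD_a\Delta_a,\qquad T:=\sum_a|D_a|\Delta_a .
\]
Since $\sum_a\lambda_a<\infty$, these series converge absolutely in $L^2$. Swapping $\eta$ and $\eta'$ on $K_a$ preserves their joint law, exchanges $X$ and $X^a$, and changes the signs of $D_a$ and $\Delta_a$. In particular $\EE T=0$. Also, $Y_a^a$ is a copy of $Y_a$ independent of $\eta$. Hence, for Lipschitz $f$,
\begin{equation}\label{eq:identity}
\EE[Xf(X)]=\sum_a\EE[D_af(X)]=\frac12\sum_a\EE\big[D_a\big(f(X)-f(X^a)\big)\big].
\end{equation}
The choice $f(u)=u$ gives $\EE S=1$.

Now fix a test function $h$ and let $f$ be the standard solution of Stein's equation
\[
f'(u)-uf(u)=h(u)-\EE h(Z),
\]
where the equation defines $f'$ at a jump of $h$. By \cite[Lemmas 2.3 and 2.4]{CGS}, we have $|f'|\le1$ and moreover:
\begin{itemize}
\item if $h$ is $1$-Lipschitz, then $f'$ is $2$-Lipschitz;
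\item if $h=\one_{(-\infty,z]}$, then $uf(u)$ is non-decreasing and $|uf(u)|\le1$.
\end{itemize}
Put $g(u):=2u$ in the first case and $g(u):=uf(u)-h(u)$ in the second. In both cases $g$ is non-decreasing, $\|g(X)\|_2\le2$, and $|f'(u)-f'(v)|\le|g(u)-g(v)|$ for all $u,v$. Integrating $f'$ from $X^a$ to $X$, we obtain
\[
|f(X)-f(X^a)-\Delta_af'(X)|\le\Delta_a\big(g(X)-g(X^a)\big).
\]
We insert this into \eqref{eq:identity} and use the swap once more:
\[
\big|\EE[Xf(X)-Sf'(X)]\big|\le\frac12\sum_a\EE\big[|D_a|\Delta_a\big(g(X)-g(X^a)\big)\big]=\EE[Tg(X)].
\]
By Stein's equation and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:ST}
|\EE h(X)-\EE h(Z)|\le\EE|1-S|+\EE[Tg(X)]\le\sqrt{\Var S}+2\sqrt{\Var T}.
\end{equation}

Finally, $2S$ and $T$ are sums over the ordered pairs $a\sim b$ of the terms $D_a(Y_b-Y_b^a)$ and $|D_a|(Y_b-Y_b^a)$, respectively. Such a term has $L^2$-norm at most $4\lambda_a\lambda_b$ and depends only on $\eta$ and $\eta'$ in $K_a\cup K_b$. The terms indexed by $(a,b)$ and $(c,e)$ are therefore independent unless $a\sim c$, $a\sim e$, $b\sim c$ or $b\sim e$. By symmetry among these four cases, both $\Var(2S)$ and $\Var T$ are at most
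\[
4\cdot16\sum_{a\sim b\sim c\sim e}\lambda_a\lambda_b\lambda_c\lambda_e
=64\sum_{b\sim c}\lambda_b\lambda_cm_bm_c\le64\sum_b\lambda_bm_b^3,
\]
where we used $2m_bm_c\le m_b^2+m_c^2$. The claim now follows from \eqref{eq:ST}.
\end{proof}

\subsection{Geometric ingredients}

Write $V(r)$ for the volume of a ball of radius $r$. As $r\to\infty$, it is of order $r^d$ in $\RR^d$ and of order $e^{(d-1)r}$ in $\HH^d$ for $d\ge2$, while $\HH^1$ is isometric to $\RR$. In every case,
\begin{equation}\label{eq:sum}
\sum_{n\ge1}n^qV(qn)^q\,e^{-V(n/6)/8}<\infty\qquad\text{for all }q\ge1.
\end{equation}
Questions of convexity in $\HH^d$ will be read in the Beltrami--Klein model, where convex hulls and half-spaces are the Euclidean ones. See \cite{R} for these facts.

Almost surely, no point of $\eta$ is equidistant from two others. So, for distinct $x,y\in\eta$,
\begin{equation}\label{eq:edge}
y\in N(x,\eta)\quad\Longleftrightarrow\quad x\notin\conv\{w\in\eta:0<d(x,w)<d(x,y)\}.
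\end{equation}

\begin{lemma}\label{lem:empty}
If $y\in N(x,\eta)$ and $\ell=d(x,y)$, then $B(x,\ell)$ contains an open ball of radius $\ell/2$ that is free of points of $\eta$.
\end{lemma}

\begin{proof}
By \eqref{eq:edge}, some open half-space with $x$ on its boundary contains no point of $\eta$ at distance less than $\ell$ from $x$. Take the open ball of radius $\ell/2$ in this half-space that touches the boundary at $x$.
\end{proof}

\begin{lemma}\label{lem:star}
Let $j\ge d+1$ and let $U$ be an open ball of radius $s$. There is an event determined by $\eta\cap U$ on which some $x\in\eta\cap U$ sends exactly $j$ edges, all with lengths in $[s/8,s]$. Its probability is positive and depends only on $j$, $s$ and $\XX^d$.
\end{lemma}

\begin{proof}
From the centre $z$ of $U$, draw $d+1$ rays in the directions of the vertices of a regular simplex centred at $z$. Take $x_0$ on the first ray at distance $s/2$, and $x_1,\dots,x_d$ on the others at distance $s/4$. Then $z$ is interior to $\conv\{x_0,\dots,x_d\}$ and lies outside $\conv\{x_1,\dots,x_d\}$.

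For small $\varepsilon\in(0,s/16)$, consider the event that $\eta\cap U$ consists of $j-d$ points in $B(x_1,\varepsilon)$ and of one point in each of the $\varepsilon$-balls about $z,x_0,x_2,\dots,x_d$. Let $x$ be the point near $z$. Whatever $\eta$ does outside $U$, the $j-1$ nearest neighbours of $x$ are the points near $x_1,\dots,x_d$, and the next one is the point near $x_0$. All are at distance between $s/8$ and $s$ from $x$. If $\varepsilon$ is small enough, $x$ lies in the convex hull of these $j$ points but not in that of the first $j-1$.
\end{proof}

\section{The decomposition by edge length}\label{sec:decomp}

From now on $t\ge2$, and $H$ is either $F_t^{(\alpha)}$ or $G_t^{(k)}$. In the second case we set $\alpha=0$. The constants $c,C>0$ depend only on $\XX^d$ and on $\alpha$ or $k$, and may change from line to line.

Choose a maximal set of points $z_1,\dots,z_M\in B_{t-1}$ with mutual distances at least $2$. The open unit balls $U_i$ about these points are disjoint subsets of $B_t$, and the balls $B(z_i,3)$ cover $B_t$. Assigning each point of $B_t$ to its nearest $z_i$, with ties broken by index, partitions $B_t$ into Borel sets $Q_i$ with $U_i\subset Q_i\subset B(z_i,3)$. In particular,
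\begin{equation}\label{eq:M}
MV(1)\le V(t)\le MV(3).
\end{equation}
For $1\le i\le M$ and $n\ge1$, put $K_{i,n}:=B(z_i,5n)$ and
\[
Y_{i,n}:=
\begin{dcases}
\frac12\sum_{x\in\eta\cap Q_i}\sum_{y\in\tilde N(x,\eta)}d(x,y)^\alpha\,\one\{n-1<d(x,y)\le n\}&\text{if }H=F_t^{(\alpha)},\\
\sum_{x\in\eta\cap Q_i}\one\Big\{|N(x,\eta)|=k,\ \ n-1<\max_{y\in N(x,\eta)}d(x,y)\le n\Big\}&\text{if }H=G_t^{(k)}.
\end{dcases}
\]
Then $Y_{i,n}\ge0$ and $H=\sum_{i,n}Y_{i,n}$.

Each $Y_{i,n}$ is a function of $\eta\cap K_{i,n}$. Indeed, if $x\in Q_i$ and $d(x,y)\le n$, then $B(x,n)$ and $B(y,n)$ lie in $B(z_i,2n+3)\subset K_{i,n}$. By \eqref{eq:edge}, the points in these two balls decide whether $x$ and $y$ are joined. The points in $B(x,n)$ also decide whether $x$ stops sending edges within distance $n$, and if so, what $N(x,\eta)$ is. We may thus use the notation of Proposition~\ref{prop:stein}, with $a=(i,n)$.

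\begin{lemma}\label{lem:weights}
We have $m_{i,n}\le CV(11n)$ for all $i,n$, and $\sum_a\lambda_a(1+m_a)^3\le CM$.
\end{lemma}

\begin{proof}
Let $n\ge3$ and suppose that $Y_{i,n}\ne0$. Then some edge with an endpoint in $Q_i$ has length in $(n-1,n]$. By Lemma~\ref{lem:empty}, $K_{i,n}$ contains an empty open ball of radius $(n-1)/2\ge n/3$. So the random set
\[
\{w\in K_{i,n}:\eta\cap B(w,n/6)=\varnothing\}
\]
has volume at least $V(n/6)$. Its expected volume is $V(5n)e^{-V(n/6)}$, and Markov's inequality yields
\[
\PP(Y_{i,n}\ne0)\le CV(5n)e^{-V(n/6)}.
\]
After enlarging $C$, this holds for $n=1,2$ as well. Next, $Y_{i,n}\le n^\alpha|\eta\cap K_{i,n}|^2$, and the Poisson variable $|\eta\cap K_{i,n}|$ has $L^{16}$-norm at most $CV(5n)$. By H\"older's inequality,
\[
\lambda_{i,n}\le Cn^\alpha V(5n)^2\,\PP(Y_{i,n}\ne0)^{1/8}\le C\psi(n),
\qquad\text{where }\psi(n):=n^\alpha V(5n)^3e^{-V(n/6)/8}.
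\]
If $(j,l)\sim(i,n)$, then $U_j\subset B(z_i,5n+5l+1)$. For fixed $i,n,l$, the number of such $j$ is therefore at most $V(11\max\{n,l\})/V(1)\le CV(11n)V(11l)$. Using \eqref{eq:sum} twice, we conclude that
\[
m_{i,n}\le CV(11n)\sum_{l\ge1}\psi(l)V(11l)\le CV(11n)
\]
and
\[
\sum_a\lambda_a(1+m_a)^3\le CM\sum_{n\ge1}\psi(n)V(11n)^3\le CM.\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:F}}

It remains to find the order of the variance. We do this for both functionals at once.

\begin{lemma}\label{lem:var}
We have $cM\le\Var H\le CM$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:weights}, $\Var H\le\sum_{a\sim b}\lambda_a\lambda_b=\sum_a\lambda_am_a\le CM$. The same lemma provides an integer $L\ge1$, independent of $t$ and $i$, such that $m_{i,1}\le L-1$.

There are events $A_i$, determined by $\eta\cap U_i$ and of a common probability $p>0$ independent of $t$, on which $Y_{i,1}\ge L$. For $H=F_t^{(\alpha)}$, apply Lemma~\ref{lem:star} to $U_i$ with a fixed $j\ge\max\{d+1,\,2\cdot8^\alpha L\}$. For $H=G_t^{(k)}$, apply it with $j=k$ to $L$ disjoint open balls of radius $1/L$ placed along a diameter of $U_i$, and intersect the $L$ independent events.

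Since $U_i\subset K_{i,1}$, the variable $Y_a$ is independent of $A_i$ unless $a\sim(i,1)$. As all $Y_a$ are non-negative and $\EE Y_a\le\lambda_a$,
\[
\Cov(H,\one_{A_i})=\sum_{a\sim(i,1)}\big(\EE[Y_a\one_{A_i}]-p\,\EE Y_a\big)\ge\EE[Y_{i,1}\one_{A_i}]-p\,m_{i,1}\ge pL-p(L-1)=p.
\]
The events $A_1,\dots,A_M$ are independent, so the Cauchy--Schwarz inequality gives
\[
Mp\le\Cov\Big(H,\sum_{i=1}^M\one_{A_i}\Big)\le\sqrt{\Var H}\,\sqrt{Mp}.
\]
Hence $\Var H\ge pM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:F}]
Proposition~\ref{prop:stein}, Lemmas~\ref{lem:weights} and~\ref{lem:var}, and \eqref{eq:M} show that
\begin{equation}\label{eq:final}
\dist_\diamondsuit\Big(\frac{H-\EE H}{\sqrt{\Var H}},Z\Big)\le\frac{20\sqrt{CM}}{cM}\le\frac{C}{\sqrt{V(t)}},\qquad\diamondsuit\in\{K,W\}.
\end{equation}
For $H=F_t^{(\alpha)}$ this is the assertion.
\end{proof}

\subsection{Proof of Theorem \ref{thm:G}}

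\begin{proof}[Proof of Theorem \ref{thm:G}]
The upper bound is \eqref{eq:final} for $H=G_t^{(k)}$. For the lower bound we use that $H$ is integer-valued, as in Englund \cite{E}. The variable $X:=(H-\EE H)/\sqrt{\Var H}$ lives on a translate of $\delta\mathbb Z$, where $\delta:=(\Var H)^{-1/2}$. By Lemma~\ref{lem:var} and \eqref{eq:M}, we have $c/\sqrt{V(t)}\le\delta\le\delta_0$ with $\delta_0$ independent of $t$.

Let $\varphi_0>0$ be the minimum of the Gaussian density on $[-2\delta_0,2\delta_0]$. This interval contains at least $2\delta_0/\delta$ of the gaps between consecutive lattice points. On each such gap $\PP(X\le u)$ is constant, while $\PP(Z\le u)$ has derivative at least $\varphi_0$. So $e(u):=|\PP(X\le u)-\PP(Z\le u)|$ has supremum at least $\varphi_0\delta/2$ and integral at least $\varphi_0\delta^2/4$ over the gap. Therefore
\[
\dist_K(X,Z)=\sup_{u\in\RR}e(u)\ge\frac{\varphi_0\delta}{2},\qquad
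\dist_W(X,Z)=\int_\RR e(u)\,du\ge\frac{\varphi_0\delta_0\delta}{2},
\]
and both are at least $c/\sqrt{V(t)}$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AB} F.~Avram and D.~Bertsimas. On central limit theorems in geometrical probability. \emph{Ann. Appl. Probab.} 3 (1993), 1033--1046.

\bibitem{BKR} A.\,D.~Barbour, M.~Karo\'nski and A.~Ruci\'nski. A central limit theorem for decomposable random variables with applications to random graphs. \emph{J. Combin. Theory Ser. B} 47 (1989), 125--145.

\bibitem{CSZ} Z.-J.~Cai, Q.-M.~Shao and Z.-S.~Zhang. Refined Berry--Esseen bounds under local dependence. arXiv:2602.02217 (2026).

\bibitem{Ch} S.~Chatterjee. Stein's method for concentration inequalities. \emph{Probab. Theory Related Fields} 138 (2007), 305--321.

\bibitem{CGS} L.\,H.\,Y.~Chen, L.~Goldstein and Q.-M.~Shao. \emph{Normal Approximation by Stein's Method}. Springer, 2011.

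\bibitem{CS} L.\,H.\,Y.~Chen and Q.-M.~Shao. Normal approximation under local dependence. \emph{Ann. Probab.} 32 (2004), 1985--2028.

\bibitem{CM} S.\,N.~Chiu and I.~Molchanov. A new graph related to the directions of nearest neighbours in a point process. \emph{Adv. Appl. Probab.} 35 (2003), 47--55.

\bibitem{E} G.~Englund. A remainder term estimate for the normal approximation in classical occupancy. \emph{Ann. Probab.} 9 (1981), 684--692.

\bibitem{F} J.~Fischer. Quantitative normal approximation for sums of random variables with multilevel local dependence structure. arXiv:1905.10273 (2019).

\bibitem{LPS} G.~Last, G.~Peccati and M.~Schulte. Normal approximation on Poisson spaces: Mehler's formula, second order Poincar\'e inequalities and stabilization. \emph{Probab. Theory Related Fields} 165 (2016), 667--723.

\bibitem{PY} M.\,D.~Penrose and J.\,E.~Yukich. Normal approximation in geometric probability. arXiv:math/0409088 (2004).

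\bibitem{R} J.\,G.~Ratcliffe. \emph{Foundations of Hyperbolic Manifolds}. 3rd edition, Springer, 2019.

\bibitem{STT} H.~Sambale, C.~Th\"ale and T.~Trauthwein. Central limit theorems for the nearest neighbour embracing graph in Euclidean and hyperbolic space. arXiv:2411.00748 (2024).

\bibitem{ST} M.~Schulte and V.~Trapp. Lower bounds for variances of Poisson functionals. \emph{Electron. J. Probab.} 29 (2024), 1--43.

\bibitem{SZ} Q.-M.~Shao and Z.-S.~Zhang. Berry--Esseen bounds of normal and nonnormal approximation for unbounded exchangeable pairs. \emph{Ann. Probab.} 47 (2019), 61--108.

\bibitem{T} T.~Trauthwein. Quantitative CLTs on the Poisson space via Skorohod estimates and $p$-Poincar\'e inequalities. arXiv:2212.03782 (2022).

\bibitem{TY} T.~Trauthwein and J.\,E.~Yukich. Second-order Poincar\'e inequalities and localization on the Poisson space. arXiv:2605.23292 (2026).

\bibitem{Z} Z.-S.~Zhang. Berry--Esseen bounds for generalized $U$ statistics. arXiv:2104.03479 (2021).

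\end{thebibliography}

\end{document}
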